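\documentclass{llncs}

\usepackage{amsmath}
\usepackage{amssymb}

\title{Considerate Equilibrium Beyond Strictly Increasing Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  A state of a game played in a social network is a \emph{considerate
  equilibrium} if no clique can make one of its members better off
  without hurting a member or a neighbor. Hoefer, Penn, Polukarov,
  Skopalik and V\"ocking~\cite{Hoefer11} showed that such a state
  exists in every symmetric resource selection game with strictly
  increasing delays. We determine which of these hypotheses are needed.

  Our main result removes strictness. For \emph{all non-decreasing}
  delays and every network, there is a considerate equilibrium that is
  also a Nash equilibrium, and it can be computed in polynomial time.
  This fails without monotonicity. It also fails without symmetry: an
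  asymmetric game with identical linear delays may have no considerate
  equilibrium at all. In contrast, we prove that every asymmetric game
  with strictly increasing delays has a partition equilibrium.
\end{abstract}

\section{Introduction}

A central task in game theory is to identify outcomes from which
rational agents will not move away. A \emph{Nash equilibrium (NE)}
withstands deviations of single players, and a \emph{strong
equilibrium}~\cite{Aumann59} withstands group deviations from which
all participants gain. A group may also deviate when only some members
gain and the others are indifferent. Stability against all such weak
improvements is too much to ask, even with three players and two
identical resources~\cite{Feldman10}.

One remedy is to let social structure decide who can cooperate. In a
\emph{partition equilibrium}~\cite{Feldman10}, the admissible
coalitions are the classes of a given partition. A \emph{considerate
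equilibrium (CE)}~\cite{Hoefer11} replaces the partition by an
arbitrary graph. Coalitions are cliques, and they refrain from moves
that harm their neighbors.

Both notions have been studied in \emph{resource selection games
(RSGs)}, where every player picks one resource and suffers a delay
that depends on its load. The main theorem of~\cite{Hoefer11} provides
a state that is both an NE and a CE, under two hypotheses. The game
must be symmetric, i.e., all resources are open to all players, and
delays must be strictly increasing. The second hypothesis excludes,
for example, a server that is equally fast at all loads up to some
threshold.

Flat pieces of a delay function give coalitions new moves, and a
perturbation hides these moves. Take four mutually adjacent players
and two resources, each with delay $1$ at load one and delay $2$ at
higher loads. If $\varepsilon x$ is added to the delay at load $x$,
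the only equilibrium loads are $(2,2)$. These loads also minimize the
number of adjacent pairs sharing a resource, which is the leading term
of the potential in~\cite{Hoefer11}. Yet in the original game, passing
to $(3,1)$ helps one player and hurts nobody.

\subsection{Our Results}

In Section~\ref{sec:exist} we prove that every symmetric RSG with
non-decreasing delays has a state that is an NE and a CE, whatever the
network, and we compute one in polynomial time. To our knowledge,
existence in this generality was not known even for partition
equilibrium. Monotonicity cannot be dropped
(Section~\ref{sec:prelim}).

The new difficulty is that a clique may relieve several resources by
loading one, or one by loading several. Thus the choice of resources
that carry the largest delay is a knapsack covering problem, and
different cliques rank the covers differently. We use a multiplicative
potential to spread all cliques over the resources in roughly equal
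proportions. A counting argument then shows that the remaining
discrepancies are too small to be exploited.

Section~\ref{sec:asym} treats asymmetric games. We give a game with 15
players and identical linear delays that has no CE, so the theorem
of~\cite{Hoefer11} does not extend to all singleton congestion games.
It does extend if any two adjacent players have the same strategy set
or the same closed neighborhood. In particular, every asymmetric RSG
with strictly increasing delays has an NE that is a partition
equilibrium. We leave open whether partition equilibria exist when
symmetry and strictness are dropped together.

\subsection{Related work}

Pure NE exist in all congestion games~\cite{Rosenthal73}, and strong
equilibria exist in RSGs with monotone delays~\cite{Holzman97}.
Feldman and Tennenholtz~\cite{Feldman10} obtained partition equilibria
in special cases of symmetric RSGs. Anshelevich, Caskurlu and
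Hate~\cite{Anshelevich13} did so for all strictly increasing delays,
and~\cite{Hoefer11} passed from partitions to arbitrary networks.

The closest later work is by Caskurlu, Ekici and Kizilkaya. For
asymmetric games with \emph{identical} increasing delays, they find a
Pareto efficient NE that is a partition
equilibrium~\cite{Caskurlu20}. For non-identical delays these three
properties can be incompatible, even in symmetric
games~\cite{Caskurlu19}. Our Theorem~\ref{thm:twins} removes the
assumption of identical delays, and so necessarily gives up Pareto
efficiency. Its proof combines the potential of~\cite{Hoefer11} with
chains of moving players as in~\cite{Caskurlu20}.

Our main proof adapts the distinction between high and low resources
from~\cite{Anshelevich13,Hoefer11}. Its multiplicative potential is
modeled on divisor methods for matrix apportionment with Adams
rounding~\cite{Balinski89,Gaffke08}. The pigeonhole argument in
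Lemma~\ref{lem:size} is of a kind familiar from primitive partition
identities~\cite{Diaconis96}. No result from these works is needed in
our proofs.

\section{Preliminaries and Initial Results}
\label{sec:prelim}

An RSG has a set $N$ of $n$ players and a set $R$ of $m$ resources.
Player $i$ has a nonempty strategy set $S_i\subseteq R$, and the game
is \emph{symmetric} if $S_i=R$ for all $i$. In a state $s$, the
\emph{load} $\ell_r$ is the number of players on $r$, and each of them
pays $d_r(\ell_r)$. The delay functions
$d_r:\{1,\ldots,n\}\to\mathbb{N}$ are non-decreasing. The
\emph{social network} is an undirected graph $G$ on $N$. For numbers
$x_r$ and a set $T\subseteq R$ we write $x(T)=\sum_{r\in T}x_r$.

\begin{definition}[Considerate Equilibrium~\cite{Hoefer11}]
  A \emph{weak considerate improving move} of a coalition $C$ is a
  change of the strategies of its members after which some member pays
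  less, and no member or neighbor of a member pays more. A state is a
  \emph{CE} if no clique of $G$ has such a move.
\end{definition}

If $G$ is a disjoint union of cliques, the CE are exactly the
partition equilibria.

Without monotonicity, a symmetric game need not have an NE that is a
CE. Take two adjacent players and two resources with $d_1(1)=4$,
$d_1(2)=2$, $d_2(1)=1$ and $d_2(2)=3$. In the only NE both players use
resource~2, but both prefer to share resource~1.

Now let the game be symmetric. Let $\alpha$ be the $n$-th smallest of
the $mn$ numbers $d_r(x)$, counted with multiplicity, and set
\[
  a_r=|\{x: d_r(x)<\alpha\}|,\qquad w_r=|\{x:d_r(x)=\alpha\}|,\qquad
  X=n-a(R)\enspace.
\]
Then $1\le X\le w(R)$. A state is \emph{balanced} if the \emph{excess}
$e_r=\ell_r-a_r$ satisfies $0\le e_r\le w_r$ for all $r$. Balanced
states are NE, because every player pays at most $\alpha$ and would
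pay at least $\alpha$ elsewhere. We call $r$ \emph{high} if $e_r>0$
and \emph{low} otherwise, and $H$ denotes the set of high resources.
Players on high resources pay $\alpha$. Players on a low resource $r$
pay $\delta_r=d_r(a_r)<\alpha$. (If $a_r=0$, then $\delta_r$ is
arbitrary.)

For a clique $C$, let $k_r$ be the number of its members on $r$, and
let $\gamma_h=k_h-e_h$ for $h\in H$. Given $A\subseteq H$ and
$B\subseteq R\setminus H$, the \emph{gain list} contains $\gamma_h$
copies of $\delta_h$ for each $h\in A$, and the \emph{loss list}
contains $k_r$ copies of $\delta_r$ for each $r\in B$. Both lists are
sorted in non-decreasing order.

\begin{definition}[Profitable Exchange]
  The triple $(C,A,B)$ is a \emph{profitable exchange} if
  \begin{enumerate}
  \item[(a)] $w((H\setminus A)\cup B)\ge X$,
  \item[(b)] every neighbor of $C$ on a resource of $B$ belongs to $C$,
  \item[(c)] $\gamma_h\ge1$ for all $h\in A$, and
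  \item[(d)] either the gain list is longer than the loss list, or the
    lists are different, have equal length, and the gain list is
    entrywise at most the loss list.
  \end{enumerate}
\end{definition}
Condition (d) implies $A\neq\emptyset$ and $\gamma(A)\ge k(B)$.

\begin{lemma}\label{lem:exchange}
  A balanced state without a profitable exchange is a CE.
\end{lemma}
\begin{proof}
  Suppose a weak considerate improving move of a clique $C$ leads to
  loads $\ell'_r$. No member pays more than $\alpha$ afterwards, so
  $\ell'_r\le a_r+w_r$ for all $r$. Let $A=\{h\in H:\ell'_h\le a_h\}$
  and $B=\{r\notin H:\ell'_r>a_r\}$. As $\sum_r(\ell'_r-a_r)=X$, we
  get (a). Non-members on $B$ are hurt, which gives (b).

  Before the move, the members paying less than $\alpha$ are those on
  low resources. Afterwards, they are those on $A$ or on low resources
  outside $B$. At that point $h\in A$ holds at most $\gamma_h$ members,
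  so $\gamma_h\ge0$, and a low resource $r\notin B$ holds at most
  $k_r$ members. Since no member is hurt, $\gamma(A)\ge k(B)$.

  If this inequality is strict, (d) holds. Otherwise the same members
  pay less than $\alpha$ in both states, and each resource $r$ just
  considered ends with load exactly $a_r$. The multiset of costs of
  these members then changes by replacing the loss list with the gain
  list. For every $\theta$, the number of them paying at most $\theta$
  does not drop, and for some $\theta$ it grows. This gives (d).
  Finally, deleting from $A$ all $h$ with $\gamma_h=0$ yields (c) and
  preserves the other conditions. \qed
\end{proof}

\section{Existence}
\label{sec:exist}

We now prove our main theorem. The proof describes a local search that
runs in polynomial time and never has to enumerate cliques.

\begin{theorem}\label{thm:main}
  Every symmetric RSG with non-decreasing delays has, for every social
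  network $G$, a state that is both an NE and a CE. Such a state can
  be computed in polynomial time.
\end{theorem}

\begin{proof}
  Balanced states and profitable exchanges are defined in terms of $G$
  and the numbers $a_r,w_r,\delta_r$ alone. For any such data with
  $0\le X\le w(R)$, we compute a balanced state without a profitable
  exchange. By Lemma~\ref{lem:exchange}, this suffices. Replacing the
  $\delta_r$ by their ranks, we assume $\delta_r\in\{1,\ldots,m\}$.

  If $X=0$, any balanced state will do. Otherwise, two reductions fill
  a resource $r$ and delete it together with its players.
  \begin{enumerate}
  \item[(R1)] If $w_r=0$, put any $a_r$ players on $r$.
  \item[(R2)] If $w_r\ge1$ and we know an independent set of $a_r+1$
    players, put them and $\min\{w_r,X\}-1$ further players on $r$.
  \end{enumerate}
  In both cases, a solution of the smaller instance solves the
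  original one. In (R1), $r$ is low and can be omitted from the set
  $B$ of any profitable exchange. In (R2), $r$ is high and every
  clique has $\gamma_r\le0$, so $r\notin A\cup B$. Either $r$ is the
  only high resource and there is no profitable exchange, or $e_r=w_r$
  and every profitable exchange restricts to one in the smaller
  instance. As (R2) applies whenever $a_r=0$ and $w_r\ge1$, we may
  assume $X\ge1$ and $a_r,w_r\ge1$ for all $r$.

  \paragraph{Configurations.}
  A \emph{layout} partitions $N$ into sets $V_r$ of size $a_r$ and a
  \emph{pool} of size $X$. It also gives each player $i$ outside the
  pool a \emph{level} $\lambda(i)\in\{0,\ldots,n-1\}$, such that
  adjacent players in the same set $V_r$ have different levels. Let
  $\Delta_r$ be the highest level in $V_r$. For $i\notin V_r$, let
  $f(i,r)$ be the lowest level not held by a neighbor of $i$ in $V_r$.
  Then $f(i,r)$ is at most $\Delta_r+1$, and at most the number of
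  neighbors of $i$ in $V_r$.

  A \emph{configuration} consists of a layout, a set $H\subseteq R$
  with $|H|\le X\le w(H)$, and distinct pool players $u_h$ for
  $h\in H$, called \emph{leaders}. The other pool players are
  \emph{extras}. We put $g_h=f(u_h,h)$, regard $u_h$ as having level
  $g_h$, and call $V_h\cup\{u_h\}$ the \emph{core} of $h$. Placing
  $V_r$ on $r$, $u_h$ on $h$, and the extras on $H$ in any way with
  $e_h\le w_h$ gives a balanced state whose set of high resources is
  $H$.

  Let $\varphi(0)=1$ and $\varphi(j)=nj$ for $j\ge1$. The
  \emph{potential} of a configuration is the lexicographically ordered
  triple $(P,\Gamma,\Theta)$, where
  \[
    P=\prod_{r\in R}\prod_{i\in V_r}\varphi(\lambda(i)),\qquad
    \Gamma=\sum_{h\in H}g_h,\qquad
    \Theta=-\sum_{h\in H}g_h\delta_h\enspace.
  \]

  \paragraph{The process.}
  In a \emph{swap} at $r$, a pool player $u$ joins $V_r$ at level
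  $f(u,r)$, and then one member of the enlarged set, possibly $u$,
  goes to the pool. After at most two swaps, a \emph{reselection}
  restores a configuration as follows.

  Let $H_0$ consist of those $h\in H$ at which no swap took place and
  whose leader took part in no swap. Let $F$ be the set of pool
  players that are not leaders of resources in $H_0$. Choose
  $H_1\subseteq H_0$ and $L=\{r_1,\ldots,r_p\}\subseteq R\setminus
  H_0$, listed according to a fixed order of $R$, such that
  $|H_1|+p\le X\le w(H_1\cup L)$. The new set of high resources is
  $H_1\cup L$, and the resources in $H_1$ keep their leaders. For
  $q=1,\ldots,p$, resource $r_q$ receives an unused player of $F$
  minimizing $f(\cdot,r_q)$, or any unused pool player if $F$ is
  exhausted.

  The \emph{estimate} for $r_q$ is the $q$-th smallest of the numbers
  $f(u,r_q)$ with $u\in F$, or $\Delta_{r_q}+1$ if $q>|F|$. It is an
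  upper bound on the new value $g_{r_q}$. The \emph{estimated
  potential} uses the estimates in place of these values. It is at
  least the true potential, because either all estimates are exact or
  the true $\Gamma$ is smaller. The process is the following.
  \begin{enumerate}
  \item Take any configuration. (An inclusion-minimal set $H$ with
    $w(H)\ge X$ satisfies $|H|\le X$.)
  \item If $V_r\cup\{i\}$ is independent for some $r$ and
    $i\notin V_r$, apply (R2) and restart on the smaller instance.
  \item If at most two swaps and a reselection give an estimated
    potential below the current potential, perform them and go to
    step~2.
  \item Output a state of the current configuration.
  \end{enumerate}

  There are polynomially many choices of swaps in step~3. For each,
  dynamic programming finds the reselection of least estimated
  potential: scan $R$ in the fixed order and record how many resources
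  have been put into $L$, how many into $H_1$, and their total
  capacity $w$, truncated at $X$.

  Two swaps multiply $P$ by a ratio of integers that are at most
  $n^4$. Hence each decrease of $P$ is by a factor of at most
  $1-n^{-4}$. As $1\le P\le n^{2n}$, there are $O(n^5\log n)$ such
  decreases. Between them, the integer pair $(\Gamma,\Theta)$
  decreases, and it has $O(mn^4)$ possible values. There are at most
  $m$ restarts, so the running time is polynomial.

  It remains to analyze the final configuration. Some reselection is
  always possible, namely $H_1=H_0$ and $L=H\setminus H_0$. Therefore
  no sequence of at most two swaps decreases $P$.

  \begin{lemma}\label{lem:levels}
    Let $h$ be high, let $r$ be low, and let $i$ be in the core of $h$.
    \begin{enumerate}
    \item[(i)] We have $\lambda(i)\le g_h$, and $f(u,r)\ge\Delta_r$
      for every extra $u$.
    \item[(ii)] We have $\lambda(i)\Delta_r\le f(i,r)\,g_h$.
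    \item[(iii)] If $\lambda(i)\ge1$, then $f(i,r)\ge1$.
    \end{enumerate}
  \end{lemma}
  \begin{proof}
    If (i) failed, we could decrease $P$ by swapping $u_h$ for $i$ at
    $h$, or $u$ for a player of level $\Delta_r$ at $r$.

    For (ii), swap $u_h$ for $i$ at $h$, and then $i$ for a player of
    level $\Delta_r$ at $r$. This multiplies $P$ by
    \begin{equation}\label{eq:ratio}
      \frac{\varphi(g_h)\,\varphi(f(i,r))}
           {\varphi(\lambda(i))\,\varphi(\Delta_r)}\enspace,
    \end{equation}
    which must be at least $1$. If $\lambda(i)\Delta_r=0$, then (ii)
    is trivial. Otherwise $1\le g_h<n$ and $\varphi(f(i,r))\ge
    n\lambda(i)\Delta_r/g_h>1$. Thus $f(i,r)\ge1$, and (ii) follows.

    If $\lambda(i)\ge1$ and $f(i,r)=0$, then (ii) gives $\Delta_r=0$.
    So $V_r\cup\{i\}$ is independent, contrary to step~2. \qed
  \end{proof}

  Suppose that the output state has a profitable exchange, and choose
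  one, $(C,A,B)$, with $|A|+|B|$ minimum. Put $\sigma=e(A)$. By (b),
  \begin{equation}\label{eq:free}
    f(i,r)\le k_r\qquad\text{for all $r\in B$ and all $i\in C$ placed on $A$.}
  \end{equation}
  A resource $h\in A$ holds $e_h-1$ extras. By (c), its core therefore
  contains at least two members of $C$, and one of them has positive
  level. Lemma~\ref{lem:levels} and (\ref{eq:free}) give
  \begin{equation}\label{eq:pos}
    g_h\ge1\quad(h\in A),\qquad k_r\ge1\quad(r\in B)\enspace.
  \end{equation}
  Deleting a resource from $B$ thus shortens the loss list, so by
  minimality it must violate (a). Since $w(H\setminus A)\ge X-\sigma$
  and all $w_r\ge1$, it follows that $|B|\le\sigma$. Hence we can fix
  integers $1\le y_r\le w_r$ for $r\in B$ with
  $y(B)=\min\{\sigma,w(B)\}$.

  Call a pair $A'\subseteq A$, $B'\subseteq B$ \emph{feasible} if it
  satisfies (a), $A'\ne\emptyset$ and $|B'|\le e(A')$. Then
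  $(H\setminus A')\cup B'$ has at most $X$ elements and is a legal set
  of high resources. A \emph{split} divides $(A,B)$ into pairs
  $(A_1,B_1)$ and $(A_2,B_2)$ with $A_1,A_2\ne\emptyset$ and
  $e(A_1)=y(B_1)$.

  Both parts of a split are feasible. Indeed,
  $|B_j|\le y(B_j)\le e(A_j)$, and (a) holds whenever $y(B_j)=e(A_j)$.
  This equality can only fail for $j=2$ and $y(B)<\sigma$, in which
  case $y_r=w_r$ on $B$. Then (a) for $(A_2,B_2)$ follows from (a) for
  $(A,B)$ and $w(A_1)\ge e(A_1)=w(B_1)$.

  \begin{lemma}\label{lem:size}
    We have $|A|+|B|\le\sigma+1$. If equality holds and $|A|,|B|\ge2$,
    then a split exists.
  \end{lemma}
  \begin{proof}
    We may assume $B\ne\emptyset$. Given orders of $A$ and $B$,
    consider the sums of $e$ over the $|A|-1$ nonempty proper prefixes
    of $A$, and the sums of $y$ over the $|B|-1$ nonempty proper
    prefixes of $B$. All of them lie in $\{1,\ldots,\sigma-1\}$, and
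    any coincidence between two of them yields a split.

    Suppose $|A|+|B|>\sigma+1$, and order both sets by non-decreasing
    $\delta$. We obtain a split for which the gain list and the loss
    list are the concatenations of the lists of the two parts. If in
    some part the gain list is longer than the loss list, that part is
    profitable. Otherwise $\gamma(A)\ge k(B)$ forces equal lengths in
    both parts. The entrywise inequality in (d) then restricts to both
    parts and is somewhere strict, so again one part is profitable.
    This contradicts minimality.

    Now let $|A|+|B|=\sigma+1$ and $|A|,|B|\ge2$. Then $|A|<\sigma$,
    so some $h\in A$ has $e_h\ge2$. If $y_r=1$ for all $r\in B$, we
    split off $h$ together with $e_h\le\sigma-|A|+1=|B|$ resources of
    $B$. Otherwise we put $h$ first in $A$ and some $r$ with $y_r\ge2$
    first in $B$. The $\sigma-1$ prefix sums now lie in
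    $\{2,\ldots,\sigma-1\}$, so two of them coincide. \qed
  \end{proof}

  We record two more facts. First, let $(A',B')$ be feasible. Make at
  most two swaps that leave $P$ unchanged and satisfy
  $H\setminus A'\subseteq H_0$. Consider the reselection with
  $H_1=H\setminus A'$ and $L=B'$, and let $\bar g_r$, for $r\in B'$,
  be upper bounds on its estimates. As step~3 does not apply,
  \begin{equation}\label{eq:opt}
    \bar g(B')\ge g(A'),\quad\text{and equality implies}\quad
    \sum_{r\in B'}\bar g_r\delta_r\le\sum_{h\in A'}g_h\delta_h\enspace.
  \end{equation}
  (If some $\bar g_r$ exceeds its estimate, the first inequality is
  strict.)

  Second, call the exchange a \emph{star} if $\gamma(A)=k(B)$ and
  $\min\{|A|,|B|\}=1$. In a star, one of the two lists is constant. By
  (c), (d) and (\ref{eq:pos}), we then have $\delta_h\le\delta_r$ for
  all $h\in A$ and $r\in B$, with strict inequality for some pair.
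  Hence, for a star and any positive numbers $\bar g_r$,
  \begin{equation}\label{eq:star}
    \bar g(B)=g(A)\quad\text{implies}\quad
    \sum_{r\in B}\bar g_r\delta_r>\sum_{h\in A}g_h\delta_h\enspace.
  \end{equation}

  For $h\in A$, let $z_h$ be the number of extras on $h$ that belong
  to $C$. Let $\tau_h=1$ if the core of $h$ contains a member of $C$
  at level $g_h$, and $\tau_h=0$ otherwise. Then $z_h+\tau_h\le e_h$.
  Members of $C$ in one core have distinct levels, so
  \begin{equation}\label{eq:count}
    k_h\le g_h+z_h+\tau_h\enspace.
  \end{equation}
  Write $z=z(A)$ and $\tau=\tau(A)$. There are two cases.

  \paragraph{Case 1:} $z+\tau\ge1$.
  Then $\Delta_r\le k_r$ for all $r\in B$. This follows from
  (\ref{eq:free}) together with Lemma~\ref{lem:levels}(i) if $z\ge1$,
  and with Lemma~\ref{lem:levels}(ii) if $\tau\ge1$.

  At $\min\{\tau,2\}$ resources $h\in A$ with $\tau_h=1$, swap the
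  leader for the member of $C$ at level $g_h$, who may be the leader
  itself. This leaves $P$ unchanged. Afterwards $F$ contains
  $q=z+\min\{\tau,2\}$ players to whom (\ref{eq:free}) applies. So in
  (\ref{eq:opt}) we may take $\bar g_r=k_r$ for the first $q$
  resources of $B$ and $\bar g_r=k_r+1$ for the others, if any. We
  claim that
  \begin{equation}\label{eq:credit}
    \max\{|B|-q,0\}\le\sigma-z-\tau\enspace,
  \end{equation}
  and that equality requires $z+\tau=\sigma$ or $|A|=1$. The right
  side is non-negative. If $\tau\le2$, the claim follows from
  $|B|\le\sigma+1-|A|$. If $\tau>2$, the same bound and $\tau\le|A|$
  give $|B|-q\le\sigma-1-|A|-z<\sigma-z-\tau$, which also proves it.

  By (\ref{eq:credit}) and (\ref{eq:count}),
  \[
    \bar g(B)=k(B)+\max\{|B|-q,0\}\le\gamma(A)+\sigma-z-\tau\le g(A)\enspace.
  \]
  By (\ref{eq:opt}), equality holds throughout. In particular,
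  $\gamma(A)=k(B)$, and (\ref{eq:count}) and (\ref{eq:credit}) are
  tight. If $z+\tau=\sigma$, then $g_h=\gamma_h$ on $A$ and
  $\bar g_r=k_r$ on $B$. Now (d) gives
  $\sum_{r\in B}\bar g_r\delta_r>\sum_{h\in A}g_h\delta_h$, contrary
  to (\ref{eq:opt}). Otherwise $|A|=1$, so the exchange is a star, and
  (\ref{eq:star}) contradicts (\ref{eq:opt}).

  \paragraph{Case 2:} $z=\tau=0$.
  Every member of $C$ on a resource $h\in A$ lies in the core of $h$,
  below level $g_h$. Let $t$ be the maximum of $\lambda(i)/g_h$ over
  all these members, attained by $i^*$ on $h^*$. Then $0<t<1$.
  Distinctness of levels, Lemma~\ref{lem:levels}(ii) and
  (\ref{eq:free}) yield
  \begin{equation}\label{eq:prop}
    k_h-1\le t\,g_h\quad(h\in A),\qquad
    t\,\Delta_r\le f(i^*,r)\le k_r\quad(r\in B)\enspace.
  \end{equation}
  For a feasible pair, define the integer
  $D(A',B')=\sum_{h\in A'}(k_h-1)-\sum_{r\in B'}(k_r+1)$. By
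  (\ref{eq:prop}),
  \begin{equation}\label{eq:D}
    t\,\bigl(g(A')-\Delta(B')\bigr)\ge D(A',B')+|B'|\enspace.
  \end{equation}
  If $D(A',B')\ge0$, then $g(A')>\Delta(B')+|B'|$. This follows from
  (\ref{eq:D}) and $t<1$ if $B'\neq\emptyset$, and from (\ref{eq:pos})
  otherwise. It contradicts (\ref{eq:opt}), applied without swaps and
  with $\bar g_r=\Delta_r+1$. Hence $D\le-1$ for every feasible pair.
  On the other hand, Lemma~\ref{lem:size} gives
  \[
    D(A,B)=\bigl(\gamma(A)-k(B)\bigr)+\bigl(\sigma-|A|-|B|\bigr)\ge-1\enspace.
  \]
  Therefore $D(A,B)=-1$, $\gamma(A)=k(B)$ and $|A|+|B|=\sigma+1$. In
  particular, $B\neq\emptyset$. No split exists, because the values of
  $D$ on its two parts would sum to at most $-2$. By
  Lemma~\ref{lem:size}, the exchange is a star.

  If $g(A)\ge\Delta(B)+|B|$, then (\ref{eq:opt}) and (\ref{eq:star})
  contradict each other for $\bar g_r=\Delta_r+1$. So
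  $g(A)-\Delta(B)\le|B|-1$, while (\ref{eq:D}) gives
  $t(g(A)-\Delta(B))\ge|B|-1$. As $0<t<1$, the set $B$ consists of a
  single resource $r$, and $g(A)=\Delta_r$. From $D(A,B)=-1$ and
  (\ref{eq:prop}) we get
  \[
    k_r=\sum_{h\in A}(k_h-1)\le t\,g(A)=t\,\Delta_r\le f(i^*,r)\le k_r\enspace.
  \]
  Thus $f(i^*,r)=t\Delta_r>0$, and the ratio (\ref{eq:ratio}) for
  $i^*$, $h^*$ and $r$ equals $1$. Perform the two corresponding
  swaps. They leave $P$ unchanged and move a player $u$ of level
  $\Delta_r$ from $V_r$ into $F$. Since $i^*$ enters $V_r$ below that
  level, we have $f(u,r)\le\Delta_r$ afterwards. So we may take
  $\bar g_r=\Delta_r=g(A)$, and (\ref{eq:star}) again contradicts
  (\ref{eq:opt}).
  \medskip

  Both cases are impossible, so the output state has no profitable
  exchange. This proves Theorem~\ref{thm:main}. \qed
\end{proof}

\section{Asymmetry}
\label{sec:asym}

We turn to games in which players have different strategy sets. Here
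CE can fail to exist, even for identical linear delays
(Theorem~\ref{thm:none}). Partition equilibria, on the other hand,
exist for all strictly increasing delays (Theorem~\ref{thm:twins}).

\begin{theorem}\label{thm:none}
  There are an asymmetric RSG with 15 players, 8 resources and delays
  $d_r(x)=x$, and a social network, for which no state is a CE.
\end{theorem}
\begin{proof}
  The game has two blocks and one player $Z$ who is chased back and
  forth between them. Block $b\in\{1,2\}$ has resources
  $r^b_1,\ldots,r^b_4$. It has four \emph{residents} $F^b_j$, where
  $F^b_j$ can only use $r^b_j$, and three \emph{movers}
  $M^b_1,M^b_2,M^b_3$, where $M^b_j$ can use $r^b_j$ and $r^b_{j+1}$.
  Player $Z$ can use $r^1_1$, $r^1_4$, $r^2_1$ and $r^2_4$. The
  network is the union of the following cliques, for
  $\{b,c\}=\{1,2\}$ and $j\in\{1,4\}$:
  \begin{itemize}
  \item $\{M^b_1,F^b_2\}$ and $\{M^b_3,F^b_3\}$,
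  \item $\{Z,F^c_j,M^b_1,M^b_2\}$ and $\{Z,F^c_j,M^b_2,M^b_3\}$.
  \end{itemize}
  The construction is invariant under reversing a block. Because of
  the residents, $Z$ and the movers always pay at least $2$.

  Consider any state. Let $Z$ be on $r^c_j$, and let $b$ be the other
  block. If $M^b_1$ is on $r^b_2$, the clique $\{M^b_1,F^b_2\}$ moves
  $M^b_1$ to $r^b_1$, where it pays $2$. Player $F^b_2$ gains. Only
  $F^b_1$ is hurt, and its neighbors are $Z$ and the movers of block
  $c$. So this is a weak considerate improving move. The case that
  $M^b_3$ is on $r^b_3$ is symmetric.

  Otherwise $M^b_1$ is on $r^b_1$ and $M^b_3$ is on $r^b_4$, and by
  symmetry we may assume that $M^b_2$ is on $r^b_2$. The clique
  $\{Z,F^c_j,M^b_1,M^b_2\}$ moves $Z$ to $r^b_1$, $M^b_1$ to $r^b_2$,
  and $M^b_2$ to $r^b_3$. These three players then pay $2$, and
  $F^c_j$ gains. Only $F^b_3$ is hurt, and its only neighbor is
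  $M^b_3$. So the state is not a CE. \qed
\end{proof}

The last move passes through a chain of adjacent players who differ
both in their strategy sets and in their neighbors. For strictly
increasing delays, excluding such pairs restores existence. Call two
players \emph{twins} if they have the same closed neighborhood in $G$.

\begin{theorem}\label{thm:twins}
  Consider an RSG with strictly increasing delays in which any two
  adjacent players are twins or have the same strategy set. Then a
  state that is both an NE and a CE exists and can be computed in
  polynomial time. In particular, for any strategy sets and any
  partition of the players, some NE is a partition equilibrium.
\end{theorem}
\begin{proof}
  Replace the delay values by their ranks in $\{1,\ldots,mn\}$, and
  set $d_r(0)=0$. Let $\nu(s)$ be the number of edges of $G$ whose
  ends share a resource in $s$. We use the lexicographically ordered
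  potential
  \[
    \Psi(s)=\Bigl(\sum_{r\in R}\sum_{x=1}^{\ell_r}d_r(x),\ \ \nu(s),\ \
    -\sum_{r\in R}\sum_{x=1}^{\ell_r}d_r(x-1)\Bigr)\enspace.
  \]
  A \emph{relay} from $r$ to $r'$ consists of distinct resources
  $r=r_0,\ldots,r_p=r'$ and pairwise twins $i_1,\ldots,i_p$, where
  $i_q$ moves from $r_{q-1}$ to $r_q\in S_{i_q}$. Twins are
  interchangeable in $\nu$, so the relay changes $\Psi$ as if $i_1$
  moved directly to $r'$. A relay that decreases $\Psi$ can be found
  by graph search, and $\Psi$ takes polynomially many values. Thus we
  reach in polynomial time a state $s$ in which no such relay exists.
  As single moves are relays, $s$ is an NE.

  Suppose a clique $C$ has a weak considerate improving move in $s$.
  Let $k_r$ and $o_r$ be the numbers of members and non-members on
  $r$. With $M=2n$, the move decreases the sum of $M^{\text{cost}}$
  over all members. At load $x$, resource $r$ contributes
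  $(x-o_r)M^{d_r(x)}$ to this sum. For $x>o_r$ and $\kappa=x-o_r$,
  define the marginal contribution and an associated triple by
  \[
    \mu_r(x)=\kappa M^{d_r(x)}-(\kappa-1)M^{d_r(x-1)},\qquad
    T_r(x)=\bigl(d_r(x),\kappa,-d_r(x-1)\bigr)\enspace.
  \]
  As delays are strictly increasing,
  $(\kappa-\frac12)M^{d_r(x)}<\mu_r(x)\le\kappa M^{d_r(x)}$.
  Consequently, if $T_r(x)\le T_{r'}(x')$ lexicographically, then
  $\mu_r(x)\le\mu_{r'}(x')$. In particular, each $\mu_r$ is
  non-decreasing.

  View the individual moves of the members as arcs between resources.
  These arcs decompose into cycles and paths, where each path leads
  from a resource $r$ whose load falls to a resource $r'$ whose load
  rises. For such a path, take a shortest chain of possible moves by
  members of $C$ from $r$ to $r'$. Consecutive players in this chain
  have different strategy sets, as otherwise the earlier one could
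  skip a resource. They are therefore twins, and the chain is a relay.

  The first player of this relay has at least $k_r-1$ neighbors on
  $r$. It has exactly $k_{r'}$ neighbors on $r'$, because the move of
  $C$ hurts all non-members on $r'$. So the relay changes $\Psi$ by a
  vector that is componentwise at most
  $T_{r'}(\ell_{r'}+1)-T_r(\ell_r)$. Since it does not decrease
  $\Psi$, we obtain $\mu_r(\ell_r)\le\mu_{r'}(\ell_{r'}+1)$.

  Now apply the load changes of the paths one at a time. By
  monotonicity of the marginals, each path changes the sum of
  $M^{\text{cost}}$ by at least
  $\mu_{r'}(\ell_{r'}+1)-\mu_r(\ell_r)\ge0$. The cycles do not change
  it. This is a contradiction, so $s$ is a CE.

  Finally, adjacent players in a disjoint union of cliques are twins,
  which gives the statement on partitions. \qed
\end{proof}

\begin{thebibliography}{10}

\bibitem{Anshelevich13}
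Elliot Anshelevich, Bugra Caskurlu, and Ameya Hate.
\newblock Partition equilibrium always exists in resource selection games.
\newblock {\em Theory Comput.\ Syst.}, 53(1):73--85, 2013.

\bibitem{Aumann59}
Robert Aumann.
\newblock Acceptable points in general cooperative $n$-person games.
\newblock In {\em Contributions to the Theory of Games IV}, pages 287--324.
  Princeton University Press, 1959.

\bibitem{Balinski89}
Michel Balinski and Gabrielle Demange.
\newblock Algorithms for proportional matrices in reals and integers.
\newblock {\em Math.\ Programming}, 45:193--210, 1989.

\bibitem{Caskurlu19}
Bugra Caskurlu, \"Ozg\"un Ekici, and Fatih Erdem Kizilkaya.
\newblock On existence of equilibrium under social coalition structures.
\newblock arXiv:1910.04648, 2019.

\bibitem{Caskurlu20}
Bugra Caskurlu, \"Ozg\"un Ekici, and Fatih Erdem Kizilkaya.
\newblock On singleton congestion games with resilience against collusion.
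\newblock arXiv:2011.01791, 2020.

\bibitem{Diaconis96}
Persi Diaconis, Ronald Graham, and Bernd Sturmfels.
\newblock Primitive partition identities.
\newblock In {\em Combinatorics, Paul Erd\H{o}s is Eighty}, volume~2. J\'anos
  Bolyai Mathematical Society, 1996.

\bibitem{Feldman10}
Michal Feldman and Moshe Tennenholtz.
\newblock Structured coalitions in resource selection games.
\newblock {\em ACM Trans.\ Intell.\ Syst.\ Technol.}, 1(1), Article 4, 2010.

\bibitem{Gaffke08}
Norbert Gaffke and Friedrich Pukelsheim.
\newblock Divisor methods for proportional representation systems: An
  optimization approach to vector and matrix apportionment problems.
\newblock {\em Math.\ Social Sci.}, 56(2):166--184, 2008.

\bibitem{Hoefer11}
Martin Hoefer, Michal Penn, Maria Polukarov, Alexander Skopalik, and Berthold
  V\"ocking.
\newblock Considerate equilibrium.
\newblock In {\em Proc.\ 22nd Intl.\ Joint Conf.\ Artificial Intelligence
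  (IJCAI)}, 2011. arXiv:1012.1547.

\bibitem{Holzman97}
Ron Holzman and Nissan Law-Yone.
\newblock Strong equilibrium in congestion games.
\newblock {\em Games Econom.\ Behav.}, 21(1-2):85--101, 1997.

\bibitem{Rosenthal73}
Robert Rosenthal.
\newblock A class of games possessing pure-strategy {N}ash equilibria.
\newblock {\em Intl.\ J. Game Theory}, 2:65--67, 1973.

\end{thebibliography}

\end{document}
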